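\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ran}{ran}\DeclareMathOperator{\sfl}{sf}

\begin{document}
\title{Spectral flow and Bott periodicity inside essential spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

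\begin{abstract}
Spectral flow through a point $\lambda$ of absolutely continuous spectrum is not a homotopy invariant of paths. We determine the homotopy invariants which do exist there. Let $k$ be the multiplicity of the spectrum at $\lambda$, $1\le k<\infty$. We prove the following.

1. The off-axis scattering matrix is a weak homotopy equivalence from the complement of the resonance set to the loop space of $U/U(k)$. This applies, for almost every such $\lambda$, to trace class perturbations of any self-adjoint operator. There is a real analogue.

2. The first invariant is an integer attached to families with $2k+1$ parameters. It counts resonance points with signs, and it is the only obstruction to removing them.

3. This integer is a normalised integral of $\Tr(\Im R_{\lambda+i0}(H)\,dH)^{2k+1}$. In lower degrees such integrals are not quantised.

4. For the Laplacian in a half-strip, real scalar potentials already have the full homotopy type. With one open channel, the potentials without a trapped mode at $\lambda$ form a classifying space $BO$.
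\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
Outside essential spectrum, spectral flow \cite{APS} through a point $\lambda$ has three descriptions. It is a signed count of eigenvalue crossings, it is the integral of a one-form \cite{BS,Ge}, and it is the unique normalised additive homotopy invariant of paths \cite{RS}. Behind the third description stands Bott periodicity \cite{B1,AS}. If both spectral subspaces separated by $\lambda$ are infinite-dimensional, the compact perturbations for which $\lambda$ is not an eigenvalue form a space of type $\Z\times BU\simeq\Omega U$, and spectral flow labels its components.

Azamov \cite{Az1,Az2} carried the first two descriptions into essential spectrum. There the operators with eigenvalue $\lambda$ are replaced by the \emph{resonance set}, on which limiting absorption fails. The singular part of the spectral shift function is an integer, and it equals a signed count of resonance points. The third description is lost, because this integer depends on the path \cite[\S8.3]{Az1}. In \cite{Az3} homotopy invariance is proved outside essential spectrum, and its failure inside is read as a sign that the resonance set may have codimension greater than one.

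In this paper we compute the weak homotopy type of the complement of the resonance set. With $k$ open channels, $\Omega U$ is replaced by $\Omega(U/U(k))$. All three descriptions of spectral flow then hold again, provided that paths are replaced by families with $2k+1$ parameters. We also show that, in the standard waveguide, nothing changes when general perturbations are replaced by potentials.

Several ingredients have predecessors. The path of unitary operators which gives our equivalence is the one whose eigenvalue flow is Pushnitski's $\mu$-invariant \cite{Pu}. Tangent directions to the resonance set are studied in \cite{Az4}, and the local codimension of a simple embedded eigenvalue was found in \cite{AHM}. Local charges of bound states in the continuum, defined as mapping degrees, appear in \cite{Zh,LZ,PT}; protection of such states by Chern numbers appears in \cite{YBN}. For Fredholm families, Cibotaru \cite{Ci}, following Nicolaescu \cite{Ni}, showed that the odd Chern class of degree $2k+1$ is dual to the set where the kernel meets a subspace of codimension~$k$. Theorem~\ref{T:flow}(ii) is a relative form of that result. Other invariants of higher degree are treated in \cite{DZ,KPR}. To our knowledge the homotopy classification, the integral formula and the theorem on potentials are new.

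\subsection{Basic assumption}
\begin{assump}\label{A}\rm
\begin{enumerate}
\item $H_0$ is a self-adjoint operator on a separable Hilbert space $\mathcal H$, and $F\colon\mathcal H\to\cK$ is bounded with dense range.
\item $T_z=F(H_0-z)^{-1}F^*$ is compact for $\Im z>0$.
\item The norm limit $T=T_{\lambda+i0}$ exists and has infinite rank.
\end{enumerate}
\end{assump}
Let $\cA$ be the affine space of operators $H_J=H_0+F^*JF$, where $J$ is bounded and self-adjoint, with the topology of the norm of $J$. Then
$$T_z(H_J):=F(H_J-z)^{-1}F^*=(1+T_zJ)^{-1}T_z$$
has a norm limit at $\lambda+i0$ exactly when $1+TJ$ is invertible. Such $H_J$ are \emph{regular}. The others form the \emph{resonance set} $\cR(\lambda)$. We put
$$k=\operatorname{rank}\Im T .$$
This is the \emph{complex case}, $\F=\C$. In the \emph{real case}, $\F=\R$, both spaces carry conjugations, and $H_0$, $F$ and all $J$ are real. We write $\nu=\dim_\R\F$. Scalar products are antilinear in the first argument.

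Suppose that $F$ is injective and Hilbert--Schmidt, with dense range. Then for any $H_0$ and a.e.\ $\lambda$ the limit $T$ exists, and $\Im T_{\lambda+iy}$ converges in trace norm \cite[\S6.1]{Ya}. For a.e.\ $\lambda$, the number $k$ is the multiplicity of the absolutely continuous spectrum \cite{Az1}. The determinant of each finite compression of $T_z$ is a non-zero function of bounded type, so it has non-zero boundary values a.e. Thus Assumption~\ref{A} holds for a.e.\ $\lambda$.

\subsection{Preliminaries}
Let $\cU$ be the set of unitary operators of the form $1+\text{compact}$ on a separable infinite-dimensional Hilbert space. In the real case we require them to be symmetric. Those acting non-trivially only on a given $n$-dimensional subspace, real in the real case, form $\cU_n$. So $\cU_n$ is $U(n)$ or $U(n)/O(n)$. Let $\cP_k$ be the space of paths in $\cU$ which start in $\cU_k$ and end at $1$. Then $\pi_j(\cP_k)=\pi_{j+1}(\cU,\cU_k)$, and for $k\ge1$ the space $\cP_k$ is connected.

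The \emph{off-axis scattering matrix} is
\begin{equation}\label{F:S}
S(z;H_J)=1-2i\sqrt{\Im T_z}\,J(1+T_zJ)^{-1}\sqrt{\Im T_z}\in\cU .
\end{equation}
It tends to $1$ as $z\to\lambda+i\infty$. For regular $H_J$, its value at $\lambda+i0$ is the stationary form of the scattering matrix. This value lies in the copy of $\cU_k$ acting on $\ran\Im T$.

We use the following known facts.
\begin{enumerate}
\item[(T1)] For fixed $j$ and large $n$, the map $\pi_j(\cU_n)\to\pi_j(\cU)$ is bijective \cite{Pa}. The determinant identifies $\pi_1(\cU_n)$ with $\Z$.
\item[(T2)] Send a self-adjoint involution $A$ on $\F^{p+q}$ of signature $(p,q)$ to the path $e^{i\theta A}$, $0\le\theta\le\pi$. This maps the Grassmannian into one component of the space of paths from $1$ to $-1$ in $\cU_{p+q}$. It is bijective on $\pi_j$ when $p$ and $q$ are large. For $p=q$ this is Bott's theorem \cite{B1}, and the general case follows by stability of both sides.
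\item[(T3)] $H_*(U(n);\Z)$ is the exterior algebra on the cycles $S^1\times\C P^l\ni(\zeta,p)\mapsto1+(\zeta-1)p$, $0\le l<n$, where $p$ is a rank one projection \cite[Ch.~IV]{SE}. Also $\pi_{2k}(U(k))=\Z/k!$ \cite{B2}.
\item[(T4)] A Serre microfibration is a map for which homotopies of discs can be lifted for a short time. If its fibres are weakly contractible, it is a Serre fibration \cite[Lemma~2.2]{We}.
\end{enumerate}

\subsection{Description of results}
Section~\ref{S:nodes} sets up a language of operator nodes, which is used throughout.

\subsubsection{Section~\ref{S:type}}
\begin{thm}\label{T:main}
Let Assumption~\ref{A} hold, in the complex or the real case. If $1\le k<\infty$, then
$$\cA\setminus\cR(\lambda)\to\cP_k,\qquad H\mapsto\big(S(\lambda+iy;H)\big)_{0\le y\le\infty},$$
is a weak homotopy equivalence. If $k=\infty$, then $\cA\setminus\cR(\lambda)$ is weakly contractible.
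\end{thm}
In the complex case $\cP_k\simeq\Omega(U/U(k))$. This space is $(2k-1)$-connected, and $\pi_{2k}=\Z$. In the real case $\cP_k$ is the homotopy fibre of $O/O(k)\to U/U(k)$. It is $(k-1)$-connected, and $\pi_k$ is $\Z$ for even $k$ and $\Z/2$ for odd $k$. For $k=1$ the two spaces are $BU$ and $BO$. No condition is imposed on the spectrum away from $\lambda$.

\subsubsection{Section~\ref{S:flow}}
Here $\F=\C$. A \emph{family} is a continuous map $H\colon Q\to\cA$ from a compact oriented smooth manifold, with $H(\partial Q)\cap\cR(\lambda)=\varnothing$. Homotopies are required to preserve this condition. For $\dim Q=2j+1$ and $j\ge k$ we define an integer $\sfl_j(H)$.

Let $\dim Q=2k+1$, let the family be smooth, and let $\ker(1+TJ_q)=\C x$ with $x\ne0$. The space $\{\phi:(1+TJ_q)\phi\in\ran\Im T\}$ has a basis $x,\phi_1,\dots,\phi_k$. The resonance point $q$ is \emph{transversal} if
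\begin{equation}\label{F:cross}
\big(\scal x{dJ\,x},\scal{\phi_1}{dJ\,x},\dots,\scal{\phi_k}{dJ\,x}\big)\colon T_qQ\to\R\oplus\C^k
\end{equation}
is invertible. Its \emph{index} is the sign of the determinant, which does not depend on the basis.

\begin{thm}\label{T:flow}
Let $1\le k<\infty$ and $\dim Q=2k+1$.
\begin{enumerate}
\item[(i)] $\sfl_k$ is homotopy invariant and additive, and it vanishes on families without resonance points.
\item[(ii)] If all resonance points are transversal, $\sfl_k$ is the sum of their indices.
\item[(iii)] If $Q$ is connected and $\sfl_k(H)=0$, then $H$ can be deformed off $\cR(\lambda)$ with its boundary fixed. For families of dimension at most $2k$ this is always possible.
\item[(iv)] Any integer homotopy invariant of families over $[0,1]^{2k+1}$ which is additive under catenation is a multiple of $\sfl_k$.
\item[(v)] If $Q$ is a ball, the class of $S(\lambda+i0;H)|_{\partial Q}$ in $\pi_{2k}(U(k))=\Z/k!$ is $\sfl_k(H)$ times a fixed generator.
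\end{enumerate}
\end{thm}

\begin{thm}\label{T:int}
Suppose that $\Im T_{\lambda+iy}\to\Im T$ in the Schatten class $\mathfrak S_{2j+1}$. If $k\le j$, then every smooth family of dimension $2j+1$ satisfies
\begin{equation}\label{F:int}
\lim_{y\downarrow0}\ \frac{(-2i)^j(j!)^2}{\pi^{j+1}(2j+1)!}\int_Q\Tr\big(\Im T_{\lambda+iy}(H)\,dJ\big)^{2j+1}=\sfl_j(H)\in\Z .
\end{equation}
If $k>j$, there are families for which the limit exists and is not an integer.
\end{thm}
For Hilbert--Schmidt $F$ the integrand is $\Tr(\Im R_{\lambda+iy}(H)\,dH)^{2j+1}$, where $R_z(H)=(H-z)^{-1}$. For $j=0$ the left side is the Birman--Solomyak formula for the spectral shift function.

\subsubsection{Section~\ref{S:pot}}
Let $H_0$ be the Dirichlet Laplacian in $\Sigma=(0,\infty)\times(0,\pi)$, and let $k^2<\lambda<(k+1)^2$ with $k\ge1$. Put $\Sigma_L=(0,L)\times(0,\pi)$. Let $\cX_L$ be the set of real bounded self-adjoint operators $V$ on $L^2(\Sigma_L)$ for which $\lambda$ is not an eigenvalue of $H_0+V$. Let $\cX^{\rm pot}_L\subset\cX_L$ consist of the \emph{potentials}, by which we mean continuous functions on $\overline\Sigma$ supported in $\overline{\Sigma_L}$. Let $\cX$ and $\cX^{\rm pot}$ be the direct limits as $L\to\infty$.

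\begin{thm}\label{T:pot}
The inclusion $\cX^{\rm pot}\subset\cX$ is a weak homotopy equivalence, and both spaces have the weak homotopy type of the real $\cP_k$. In particular, for $1<\lambda<4$ the space $\cX^{\rm pot}$ is weakly equivalent to $BO$.
\end{thm}
Thus every class in $\pi_j(\cP_k)$ is carried by a sphere of Schr\"odinger operators. A non-zero class forces a trapped mode at $\lambda$ in every ball which fills the sphere. A sphere of class zero can be filled by potentials without one.

\section{Operator nodes}\label{S:nodes}

\subsection{The scattering matrix of a node}
Adapting Liv\v sic's term, we call $(A,B)$ a \emph{node} if $A$ is a bounded self-adjoint Fredholm operator on a separable $\F$-Hilbert space $E$ and $B$ is a compact operator from $E$ to another such space. The operator $A-iB^*B$ is Fredholm of index zero, with kernel $\ker A\cap\ker B$ (complexified in the real case). The node is \emph{regular} if this kernel is zero. Then
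$$s(A,B)=1+2iB(A-iB^*B)^{-1}B^*$$
is unitary, and it is symmetric in the real case. We put
$$\cE(A,B)=\{v:Av\in\ran B^*\}.$$
Over regular nodes with $B$ onto $\F^k$, these spaces form a vector bundle of rank $k$. Indeed, they are identified with the kernels of the surjections $(v,e)\mapsto Av-B^*e$.

To $H_J$ we attach the node on $\cK\oplus\cK$ given by
\begin{equation}\label{F:node}
A=\begin{pmatrix}J&1\\1&-\Re T\end{pmatrix},\qquad B=\big(0,\ \sqrt{\Im T}\big).
\end{equation}
The lower right entry of $A-iB^*B$ is $-T$, and that of its inverse is $-J(1+TJ)^{-1}$. So the node is regular exactly when $H_J$ is, and $s(A,B)=S(\lambda+i0;H_J)$.

\subsection{The map $\Theta$}
Let $(A_w,B_w)$, $w\in W$, be a norm continuous family of nodes with $B_w\colon E\to\F^k$. Let $X\subset W$ be the set where it is regular. A \emph{regularisation} is a continuous family of nodes $(A_{w,t},B_{w,t})$, $0\le t\le1$, with $B_{w,t}\colon E\to\F^k\oplus\ell^2$, which equals the given one at $t=0$ and is regular for $t>0$. It gives a map of pairs
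\begin{equation}\label{F:pair}
s\colon\big(X\times\{0\}\cup W\times(0,1],\ X\times\{0\}\big)\to(\cU,\cU_k).
\end{equation}
We freely add copies of $\ell^2$, which is harmless by (T1).

\begin{lemma}\label{L:reg}
Regularisations exist, and the homotopy class of \eqref{F:pair} does not depend on the choice of one. Neither $X$ nor this class is changed by the following operations, which may depend continuously on $w$:
\begin{enumerate}
\item[(a)] $(A,B)\mapsto(C^*AC,BC)$, with $C$ invertible;
\item[(b)] $(A,B)\mapsto(A+B^*hB,B)$, with $h=h^*$;
\item[(c)] $(A\oplus A',(B,B'))\mapsto(A,B)$, with $A'$ invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D\colon E\to\ell^2$ be compact and injective. Then $\big(A_w,\binom{B_w}{tD}\big)$ is a regularisation. Given another one, append the row $\tau tD$ to $B_{w,t}$ and raise $\tau$ from $0$ to $1$. Then replace $t$ by $\tau t$ in $A_{w,t}$ and $B_{w,t}$, and lower $\tau$ to $0$. All nodes with $t>0$ remain regular, and we arrive at the first regularisation.

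Operation (a) does not change $s$. For (b) and (c), scale $h$ and $B'$ to zero; the regular set stays the same. In case (c), finish by regularising only the first summand.
\end{proof}

Now let $W$ be convex, with a point $w_0$. For $w\in X$ follow $s(w,t)$ from $t=0$ to $t=1$, then move $w$ linearly to $w_0$, then follow a fixed path to $1$. This defines
$$\Theta\colon X\to\cP_k .$$
Different choices change $\Theta$ by a homotopy and by a weak equivalence of the target. We ignore such changes, since they affect none of our assertions. In this sense $\Theta$ is preserved by (a)--(c) and is natural under continuous maps of convex parameter spaces.

Replacing $T$ by $T_{\lambda+it}$ regularises \eqref{F:node}, because $\Im T_{\lambda+it}$ is injective. The turning point $t=1$ may be moved to $\infty$, where $S=1$. Hence \emph{the map in Theorem~\ref{T:main} is $\Theta$.}

\subsection{Reduction near a resonance point}
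Let $(A,B)$ be regular, with $B$ of finite rank. Then $A+\tau B^*B$ is invertible for all but finitely many $\tau$, since it is so for $\tau=-i$. Thus (b) can be used to make $A$ invertible.

\begin{lemma}\label{L:red}
Let $A_w$ be smooth, let $B$ be constant and onto $\F^k$, and let $E^0=\ker A_{w_0}\cap\ker B$. Near $w_0$, operations {\rm(a)--(c)} turn the family into a smooth family $(a_w,b_w)$ on $E^0$ which vanishes at $w_0$. For $v,v'\in E^0$ we have, at $w_0$,
$$\scal{v'}{da\,v}=\scal{v'}{dA\,v},\qquad(db\,v)_l=\scal{\phi_l}{dA\,v},$$
where $\phi_1,\dots,\phi_k$ is a basis of a complement of $E^0$ in $\cE(A_{w_0},B)$.
\end{lemma}
\begin{proof}
On $E^0\oplus(E^0)^\perp$ write $A_w=\left(\begin{smallmatrix}\alpha&u^*\\u&A'\end{smallmatrix}\right)$ and $B=(0,B')$. At $w_0$ we have $\alpha=0$ and $u=0$, and $(A',B')$ is regular. By (b) we may assume $A'$ invertible. Block diagonalisation, followed by (c), gives
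$$a=\alpha-u^*A'^{-1}u,\qquad b=-B'A'^{-1}u .$$
Take $\phi_l=-A'^{-1}B'^*e_l$, where $e_l$ is the standard basis of $\F^k$.
\end{proof}

\section{Homotopy type of the regular set}\label{S:type}
Let $1\le k<\infty$. Let $Y_m$ be the set of regular nodes on $\F^m$ with $B\colon\F^m\to\F^k$. For a given line $[v]$, the equations $Av=0$, $Bv=0$ impose $\nu(m-1)+1+\nu k$ real conditions, and lines depend on $\nu(m-1)$ parameters. So the complement of $Y_m$ has codimension at least $\nu k+1\ge2$, and $Y_m$ is connected.

\subsection{Stabilisation}
Define $\sigma_\pm\colon Y_m\to Y_{m+1}$ by $\sigma_\pm(A,B)=(A\oplus\pm1,(B,0))$. By (c), these maps preserve $\Theta$. The next lemma says that an open channel allows levels to pass through $\lambda$ without resonance.

\begin{lemma}\label{L:stab}
$\sigma_+\sigma_-\simeq\sigma_-\sigma_+$ and $\sigma_+^{2k}\simeq\sigma_-^{2k}$.
\end{lemma}
\begin{proof}
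For the first assertion, rotate the last two coordinates. For the second, consider
$$\rho_a(A,B)=\left(\begin{pmatrix}A&B^*\\B&a\end{pmatrix},\ (0,1)\right),\qquad-1\le a\le1 .$$
This node on $\F^m\oplus\F^k$ is regular whenever $(A,B)$ is. Let $\eps=\pm1$. The congruences $(x,z)\mapsto(x,z-\tau\eps Bx)$ deform $\rho_\eps(A,B)$ to
$$\big((A-\tau\eps B^*B)\oplus\eps,\ (-\eps B,\tau)\big)\quad\text{with }\tau=1 .$$
This node stays regular as $\tau$ decreases to $0$. So $\sigma_+^kr\simeq\rho_1\simeq\rho_{-1}\simeq\sigma_-^k$, where $r(A,B)=(A,-B)$. Apply this twice, noting that $r$ commutes with $\sigma_\pm$ and $r^2=1$.
\end{proof}

\subsection{Finite-dimensional nodes}
\begin{prop}\label{P:model}
Fix $j\ge1$.
\begin{enumerate}
\item[(i)] $\Theta_*\colon\pi_j(Y_m)\to\pi_j(\cP_k)$ is onto for large $m$.
\item[(ii)] If $f\colon S^j\to Y_m$ and $\Theta f$ is null-homotopic, then $f$ becomes null-homotopic after composition with any sufficiently long product of maps $\sigma_\pm$.
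\end{enumerate}
\end{prop}
\begin{proof}
Put $\sigma=\sigma_-^k\sigma_+^k$. Let $Y_\infty$ be the direct limit of $Y_m\to Y_{m+2k}\to\cdots$ under $\sigma$. Its compact subsets lie in finite stages.

(A) \emph{The map $s\colon Y_\infty\to\cU_k$ is a Serre fibration.} If $Ax=B^*e$ and $f=Bx$, then $s(e-if)=e+if$. So the Cayley transform identifies $s(A,B)$ with the Lagrangian subspace
$$\Lambda(A,B)=\{(e,Bx):Ax=B^*e\}\subset\F^k\oplus\F^k,$$
and identifies $\cU_k$ with the Lagrangian Grassmannian. The group $\mathcal G$ preserving the form $\scal e{f'}-\scal f{e'}$ acts transitively on it. In a neighbourhood of $1$, each element of $\mathcal G$ factors uniquely and continuously into three maps
$$(e,f)\mapsto(e+hf,f),\qquad(e,f)\mapsto(g^{*-1}e,gf),\qquad(e,f)\mapsto(e,f+h'e),$$
with $h,h'$ self-adjoint and small, and $g$ near $1$. Their actions on $\Lambda(A,B)$ are produced by replacing $(A,B)$ with, respectively,
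$$(A+B^*hB,B),\qquad(A,gB),\qquad\Big(A\oplus1_k\oplus(-1_k),\ \big(B,\sqrt{h'_+},\sqrt{h'_-}\big)\Big).$$
These operations preserve regularity. For the identity of $\mathcal G$ their composition is $\sigma$.

Take a map from a disc to $Y_m$, and a homotopy $\Lambda_t$ of its image under $s$. The map $(\gamma,\Lambda)\mapsto(\gamma\Lambda,\Lambda)$ is a fibre bundle. Hence $\Lambda_t=\gamma_t\Lambda_0$, with $\gamma_t\in\mathcal G$ continuous in all variables and $\gamma_0=1$. Subdivide the time interval so that $\gamma_t\gamma_{t_i}^{-1}$ is near $1$ for $t_i\le t\le t_{i+1}$. Applying the three operations on each subinterval lifts the homotopy to $Y_\infty$.

(B) \emph{The fibre.} We have $s=1$ exactly when $A$ is invertible and $BA^{-1}B^*=0$. Scale $B$ to zero and deform $A$ to its sign. This retracts the fibre in $Y_m$ onto the set of self-adjoint involutions.

(C) \emph{Comparison with paths.} Let $\Phi_m$ be the space of paths in $\cU_{k+m}$ from $\cU_k$ to $1_k\oplus(-1_m)$. The initial point gives a fibration $\Phi_m\to\cU_k$. Define a map $\beta\colon Y_m\to\Phi_m$ over $\cU_k$ by
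$$\beta(A,B)(t)=s\Big(A,\binom Bt\Big),\qquad0\le t\le\infty .$$
It turns $\sigma_\pm$ into direct summation with the path $(\pm1+it^2)/(\pm1-it^2)$. In the limit we get a map of Serre fibrations $Y_\infty\to\Phi_\infty$.

For an involution, $\beta(A,0)(t)=1_k\oplus e^{2iA\arctan t^2}$. The components of the fibre of $\Phi_m$ are labelled by the change of $\arg\det$. On this path the change is $\pi\Tr A$, and in the limit every possible value occurs. By (T1) and (T2), $\beta$ is a weak equivalence of the limiting fibres. Hence $Y_\infty\to\Phi_\infty$ is a weak equivalence.

(D) The composition of $\beta$ with the natural map $\Phi_m\to\cP_k$ is $\Theta$. By (T1), for large $m$ the maps from $\Phi_m$ to $\cP_k$ and to $\Phi_\infty$ are bijective on $\pi_j$. Since $\pi_j(\cP_k)$ is finitely generated, (C) gives (i). In (ii) it shows that $\sigma^Nf$ is null-homotopic for some $N$. A product of at least $8kN$ maps $\sigma_\pm$ has $4kN$ equal factors. By Lemma~\ref{L:stab}, it factors through $\sigma^N$ up to homotopy.
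\end{proof}

\subsection{Perturbations of a fixed node}
\begin{thm}\label{T:node}
Let $(A,B)$ be a regular node with $B$ onto $\F^k$. Let $\Gamma\colon E\to\cK$ be bounded and injective on $\cE(A,B)$. Suppose that $T=\Gamma(A-iB^*B)^{-1}\Gamma^*$ is compact and has infinite rank. Let $X$ be the set of bounded self-adjoint $J$ for which $(A+\Gamma^*J\Gamma,B)$ is regular. Then $\Theta\colon X\to\cP_k$ is a weak homotopy equivalence.
\end{thm}
\begin{proof}
Each of these pairs is a node, since $1+JT$ is Fredholm. It is regular exactly when $1+JT$ is invertible. Operation (b) preserves the hypotheses, so we may assume $A$ invertible. Then $R=\Gamma A^{-1}\Gamma^*$ has infinite rank. Also $BA^{-1}\Gamma^*$ is onto, since $\cE=A^{-1}\ran B^*$.

There are vectors $e_1,e_2,\dots$ with dense span and with $\scal{e_a}{Re_b}=\eps_a\delta_{ab}$, $\eps_a=\pm1$. Indeed, given $e_1,\dots,e_n$, put $u'=u-\sum_a\eps_a\scal{e_a}{Ru}e_a$. The form $u\mapsto\scal{u'}{Ru'}$ is not zero, because $R$ has rank greater than $n$. So the Gram--Schmidt process can be continued with any $u$ from a dense set.

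Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, and let $X_n=\{J\in X:J=P_nJP_n\}$. Since $T$ is compact, $(J-P_nJP_n)T\to0$ uniformly on compact sets of $J$. For large $n$, the linear homotopy from $J$ to $P_nJP_n$ therefore moves a given compact subset of $X$ into $X_n$, within $X$. Hence $\pi_j(X)=\varinjlim\pi_j(X_n)$.

Put $v_a=A^{-1}\Gamma^*e_a$, so that $\scal{v_a}{Av_b}=\eps_a\delta_{ab}$. The space $E$ is the $A$-orthogonal direct sum of the span of $v_1,\dots,v_n$ and $\ker P_n\Gamma$. On the second summand the form $A$ is invertible, and $\Gamma^*J\Gamma$ vanishes if $J=P_nJP_n$. So (a) and (c) give a map which preserves $\Theta$:
$$\iota_n\colon X_n\to Y_n,\qquad\iota_n(J)=\Big(\big(\eps_a\delta_{ab}+\scal{Re_a}{JRe_b}\big)_{a,b\le n},\ (Bv_1,\dots,Bv_n)\Big).$$
Since $P_nRe_{n+1}=0$, scaling $Bv_{n+1}$ to zero shows that
\begin{equation}\label{F:ladder}
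\iota_{n+1}|_{X_n}\simeq\sigma_{\eps_{n+1}}\iota_n .
\end{equation}

As $J$ varies, the matrix in $\iota_n(J)$ is an arbitrary self-adjoint matrix. The second component is fixed, and it is onto $\F^k$ for large $n$. Let $Y_n^\circ\subset Y_n$ be the set where $B$ is onto. Its complement has codimension at least $n-k+1$. The projection $(A,B)\mapsto B$ is $GL_n$-equivariant. It makes $Y_n^\circ$ a fibre bundle over the space of surjections, which is $(n-k-1)$-connected, and $\iota_n$ is the inclusion of a fibre. Thus $\iota_n$ is bijective on $\pi_j$ for $j\le n-k-2$.

In particular $X$ is connected. Surjectivity of $\Theta_*$ follows from Proposition~\ref{P:model}(i). Injectivity follows from \eqref{F:ladder} and Proposition~\ref{P:model}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For finite $k$, apply Theorem~\ref{T:node} to the node \eqref{F:node} with $J=0$ and $\Gamma=(1,0)$. Here $\cE=\ran\Im T\oplus0$, and the two meanings of $T$ agree.

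Let $k=\infty$. Take any increasing projections $P_n\to1$ of rank $n$, real in the real case, and define $X_n$ as above. The rank $k_n$ of $P_n(\Im T)P_n$ tends to infinity. If $J=P_nJP_n$ is resonant, then $JP_nTu=-u$ for some non-zero $u\in\ran P_n$. Since $\scal{Tu}u$ is then real, $(\Im T)u=0$; in the real case we may take $u$ real. Such lines $[u]$ depend on $\nu(n-k_n-1)$ parameters, and each imposes $\nu(n-1)+1$ conditions on $J$. So the complement of $X_n$ has codimension at least $\nu k_n+1$, and $\varinjlim\pi_j(X_n)=0$.
\end{proof}

\section{Spectral flow of degree $2k+1$}\label{S:flow}

\subsection{Definition}
On $U(n)$ consider the closed form
$$\omega_j=\frac{(j!)^2}{(2j+1)!}\Big(\frac i{2\pi}\Big)^{j+1}\Tr(g^{-1}dg)^{2j+1}.$$
It vanishes identically on $U(j)$. Indeed, by the Amitsur--Levitzki theorem \cite{AL}, the antisymmetrised product of $2j$ matrices of size $j$ is zero.

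\begin{lemma}\label{L:gen}
For $n>j$, the form $\omega_j$ generates $H^{2j+1}(U(n),U(j);\Z)\cong\Z$. Its integral over the cell
\begin{equation}\label{F:cell}
\R\times\C^j\ni(a,b)\mapsto1+\frac{2i\,ww^*}{a-i|w|^2},\qquad w=(b,1),
\end{equation}
equals $1$.
\end{lemma}
\begin{proof}
By (T3), the relative homology vanishes below degree $2j+1$. In that degree it is freely generated by $g=1+(e^{i\theta}-1)p$, $p\in\C P^j$. On this cycle $g^{-1}dg=ip\,d\theta+\alpha$, where
$$\alpha=(e^{i\theta}-1)\big(e^{-i\theta}p+1-p\big)dp,\qquad\alpha^2=-4\sin^2(\theta/2)\,(dp)^2 .$$
Hence
$$\Tr(g^{-1}dg)^{2j+1}=(2j+1)\,i\,\big(-4\sin^2(\theta/2)\big)^j\,d\theta\wedge\Tr\big(p(dp)^{2j}\big).$$
We have $\int_0^{2\pi}(4\sin^2(\theta/2))^jd\theta=2\pi\binom{2j}j$ and $\int_{\C P^j}\Tr(p(dp)^{2j})=(2\pi i)^j$. So the integral of $\omega_j$ is $-1$. The cell \eqref{F:cell} parametrises this cycle up to a null set, with $\theta=2\arg(a+i|w|^2)$. As $\theta$ decreases with $a$, the orientation is reversed.
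\end{proof}

Given a family $H$, choose a continuous $t\colon Q\to[0,1]$ which is zero on $\partial Q$ and positive at all resonance points. Then
$$g\colon(Q,\partial Q)\to(\cU,U(k)),\qquad g(q)=S(\lambda+it(q);H_q),$$
is continuous, and its homotopy class does not depend on $t$. For $\dim Q=2j+1$ and $j\ge k$, we define
$$\sfl_j(H)=\big\langle g^*[\omega_j],[Q,\partial Q]\big\rangle\in\Z .$$
Here $[\omega_j]$ is regarded as a class of $(\cU,U(k))$ by (T1). By Lemma~\ref{L:reg}, any other regularisation gives the same number.

\subsection{Resonance points and axioms}
\begin{proof}[Proof of Theorem~\ref{T:flow}]
Part (i) follows from the definition; if there are no resonance points, take $t=0$.

(ii) For the node \eqref{F:node}, the space $\cE$ consists of the vectors $(\phi,-J\phi)$ with $(1+TJ)\phi\in\ran\Im T$. So near a transversal point, Lemma~\ref{L:red} gives a reduced node $(a,b)\in\R\oplus\C^k$ whose differential is \eqref{F:cross}. Thus $(a,b)$ is a coordinate system, and the point is isolated. By (i), it suffices to treat the family $(a,b)$ itself over a small ball.

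Regularise it by $\binom bt$, with $t>0$ inside the ball and $t=0$ on its boundary. The result is \eqref{F:cell} evaluated at $(a/t^2,b/t)$. The last expression is a proper map of degree one from the open ball to $\R\times\C^k$. Lemma~\ref{L:gen} gives the value $1$.

(iii)--(v) Put $X=\cA\setminus\cR(\lambda)$. By Theorem~\ref{T:main}, $H\mapsto g$ is an isomorphism
$$\pi_{2k}(X)\cong\pi_{2k+1}(\cA,X)\to\pi_{2k+1}(\cU,U(k))\cong\Z .$$
By Lemma~\ref{L:gen} and the Hurewicz theorem, this isomorphism is $\sfl_k$. An invariant as in (iv) is determined by a homomorphism on this group, which proves (iv). The boundary map onto $\pi_{2k}(U(k))$ is surjective, because $\pi_{2k}(\cU)=0$. This proves (v).

Since $X$ is $(2k-1)$-connected, $H|_{\partial Q}$ extends to a map $Q\to X$ when $\dim Q\le2k$. If $Q$ is connected of dimension $2k+1$, it extends over the complement of a small ball. By (i), the class of the extension on the boundary of that ball is $\sfl_k(H)$. If this is zero, the extension can be completed. As $\cA$ is convex, any extension is homotopic to $H$ with the boundary fixed.
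\end{proof}

\subsection{The integral formula}
\begin{proof}[Proof of Theorem~\ref{T:int}]
Let $z=\lambda+iy$, $G_y=\sqrt{\Im T_z}$ and $S_y=S(z;H)$. From \eqref{F:S} and $2iG_y^2=T_z-T_z^*$ we get
\begin{align*}
S_y^{-1}dS_y&=-2i\,G_y(1+JT_z^*)^{-1}\,dJ\,(1+T_zJ)^{-1}G_y,\\
\Im T_z(H)&=(1+T_zJ)^{-1}G_y^2(1+JT_z^*)^{-1}.
\end{align*}
So the expression under the limit in \eqref{F:int} is $\int_QS_y^*\omega_j$.

Put $p=2j+1$. By the inequality $\|G_y-G_0\|_{2p}^2\le\|G_y^2-G_0^2\|_p$ of \cite{BKS}, we have $G_y\to G_0$ in $\mathfrak S_{2p}$. Therefore, on compact sets of regular points, $S_y-S_0\to0$ in $\mathfrak S_p$ together with its first derivatives.

Let $k\le j$. Choose a closed collar of $\partial Q$ without resonance points. Let $\chi\colon Q\to[0,1]$ be smooth, equal to $0$ near $\partial Q$ and to $1$ near the closure of the complement of the collar. For small $y$, put $g_y=S_0\exp(\chi\log(S_0^{-1}S_y))$ on the collar and $g_y=S_y$ elsewhere. This map is uniformly close to $S(\lambda+i\chi y;H)$, hence homotopic to it with the boundary fixed.

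It follows that $\int_Qg_y^*\omega_j=\sfl_j(H)$. To see this, take finite rank projections $P_n\to1$ whose ranges contain $\ran\Im T$. The unitary parts of $1+P_n(g_y-1)P_n$ converge to $g_y$ in $C^1(Q;1+\mathfrak S_p)$, and de Rham's theorem applies to them.

On the collar, both $g_y^*\omega_j$ and $S_y^*\omega_j$ converge uniformly to $S_0^*\omega_j$. This form is zero, since $S_0$ takes values in $U(k)$. This proves \eqref{F:int}.

Let $k>j$. At $J=0$ we have $dS_0=-2iG_0\,dJ\,G_0$. The range of this map contains a copy of $\mathfrak u(j+1)$, on which $\omega_j\ne0$. So on a suitable small ball of regular points the limit is $\int S_0^*\omega_j$, which is small and non-zero.
\end{proof}

\section{On potentials in a waveguide}\label{S:pot}
In this section $\F=\R$, and $(x,y)$ are the coordinates in $\Sigma$. The plan is to imitate non-local perturbations by thin resonant layers, and to create these layers without producing trapped modes.

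\subsection{The node of a waveguide}
Write $u=\sum u_n(x)\varphi_n(y)$, with $\varphi_n=\sqrt{2/\pi}\sin ny$. Channels $n\le k$ are \emph{open}, with $\kappa_n=-i\sqrt{\lambda-n^2}$. The others are \emph{closed}, with $\kappa_n=\sqrt{n^2-\lambda}$.

Let $E_L$ consist of the functions in $H^1(\Sigma_L)$ which vanish on $\partial\Sigma$. A \emph{perturbation} is a compact symmetric form $V$ on $E_L$. Its node has $Bu=(u_n(L))_{n\le k}$, and $A$ is given by the form
\begin{equation}\label{F:form}
\int_{\Sigma_L}\big(|\nabla u|^2-\lambda u^2\big)+\sum_{n>k}\kappa_nu_n(L)^2+V[u].
\end{equation}
Elements of $\cE$ extend to the solutions in $\Sigma$ whose closed components decay; we call these \emph{bounded solutions}. Elements of $\ker A\cap\ker B$ extend to the \emph{trapped modes}, that is, the $L^2$ solutions. So $V$ is regular when it has no trapped mode, and this is an open condition in the form norm. We write $\Theta_L$ for the map $\Theta$ of these nodes.

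The operator $A-iB^*B$ is positive definite plus compact. Hence $T$ in Theorem~\ref{T:node} has infinite rank for every compact $\Gamma$ of infinite rank. Apply that theorem at $V=0$, with the restriction $\Gamma\colon E_{L'}\to L^2(\Sigma_L)$, $L'\ge L$. It shows that $\Theta_{L'}\colon\cX_L\to\cP_k$ is a weak equivalence. Therefore so are all the inclusions $\cX_L\subset\cX_{L'}\subset\cX$.

A \emph{local} perturbation is a potential plus finitely many line terms $w(y)\delta_\xi$, where $\delta_\xi=\delta(x-\xi)$ and $w$ is continuous. A line term is continuous in $(w,\xi)$ in the form norm. So mollification in $x$ deforms any compact regular family of local perturbations, through regular ones, to a family of potentials. We may thus work with local perturbations.

\subsection{Resonant layers}
Fix $\eps=\pm1$ and a large integer $M$. Put
$$d_n=\kappa_n+\kappa_n\tanh\frac{\kappa_nh}2-\frac2h,\qquad p_n=\kappa_n+\kappa_n\coth\frac{\kappa_nh}2-\frac2h .$$
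The number $d_M$ increases with $h$ from $-\infty$ to $2\kappa_M$. Define $h$ by $d_M=-2\eps M^{-2}$; then $h\asymp1/M$. The function $\kappa+\kappa\tanh(\kappa h/2)$ has derivative at least $1$ for $\kappa>0$, and $\kappa\coth(\kappa h/2)\ge2/h$. Including the finitely many open channels, we get
\begin{equation}\label{F:dp}
|d_n|\ge\tfrac12|n-M|,\qquad|p_n|\ge cn,\qquad p_n\to\kappa_n\quad(M\to\infty,\ n\text{ fixed}).
\end{equation}
For $g\in C[0,\pi]$, the \emph{layer} at $\xi$ is the local perturbation
$$\Pi_\xi[g]=-\frac2h(\delta_\xi+\delta_{\xi+h})+w\,(\delta_\xi-\delta_{\xi+h}),\qquad w=\frac\pi M\,g\,\varphi_M .$$

Let $u$ solve the equation near the layer. Put $u_-=u(\xi,\cdot)$, $u_+=u(\xi+h,\cdot)$, $u_e=(u_-+u_+)/2$ and $u_o=(u_--u_+)/2$. At distance $r$ from the layer, on either side, the $n$th component of $u$ has the form
\begin{equation}\label{F:modes}
(u_{\pm,n}-\beta_{\pm,n})e^{-\kappa_nr}+\beta_{\pm,n}e^{\kappa_nr}.
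\end{equation}
Treat $d$, $p$ and $\kappa$ as diagonal operators. The sum and the difference of the two jump conditions are
\begin{equation}\label{F:jump}
d\,u_e+w\,u_o=\kappa(\beta_-+\beta_+),\qquad p\,u_o+w\,u_e=\kappa(\beta_--\beta_+).
\end{equation}

\begin{lemma}\label{L:layer}
Let $V_q$ and $g_q$ depend continuously on $q$ in a compact metric space. Let $V_q$ be the sum of a form supported in $x<\xi-3\delta$ and a form supported in $x>\xi+3\delta$. If $V_q[u]+\eps\scal{g_q}{u(\xi,\cdot)}^2$ is regular for all $q$, then so is $V_q+\Pi_\xi[g_q]$ for all large $M$.
\end{lemma}
\begin{proof}
Suppose that there are trapped modes $u$ along a sequence $M\to\infty$, with $q$ convergent. Fix $L>\xi+3\delta$ beyond all supports, and let $\Sigma'=\Sigma_L\cap\{|x-\xi|>\delta\}$. Normalise so that
$$\|u_o\|_{L^2}+\|u\|_{L^2(\Sigma')}=1 .$$
The bound on $\delta<|x-\xi|<3\delta$ gives $|\beta_{\pm,n}|\le Ce^{-2\delta n}$.

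Put $g^M=Mw\varphi_M=2g_q\sin^2My$. It converges weakly to the limit $g$ of $g_q$. By \eqref{F:dp} and the first equation of \eqref{F:jump}, the part of $u_e$ orthogonal to $\varphi_M$ is bounded, and each fixed component of $u_e$ tends to zero. Moreover,
$$u_{e,M}=\tfrac12\eps M\scal{g^M}{u_o}+o(1).$$
The second equation becomes
$$p\,u_o+\tfrac12\eps\scal{g^M}{u_o}g^M=\kappa(\beta_--\beta_+)+O(1/M)\quad\text{in }L^2 .$$
By \eqref{F:dp}, $u_o$ is bounded in $H^1$. Since $|u_{\pm,n}|\le Cn$, formula \eqref{F:modes} bounds the Cauchy data of $u$ on $|x-\xi|=\delta$. G\aa rding's inequality then bounds $u$ in $H^1(\Sigma')$.

Pass to a subsequence along which $u_o$ and $u|_{\Sigma'}$ converge in $L^2$, and each $\beta_{\pm,n}$ converges. The normalisation survives. The limit solves the equation on both sides of $x=\xi$, has traces $u_o$ and $-u_o$ there, and satisfies
$$2\kappa u_o+\eps\scal g{u_o}g=2\kappa(\beta_--\beta_+).$$
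Change its sign for $x>\xi$. The result is continuous across the line, and the last equation is the jump condition of the form $\eps\scal g{u(\xi,\cdot)}^2$. Its open components vanish for $x\ge L$. So it is a trapped mode, a contradiction.
\end{proof}

\begin{lemma}\label{L:create}
Let $V_q$ be a compact family of regular local perturbations supported in $x<L<\xi_0$. Suppose that it has a continuous family of non-zero real bounded solutions $\phi_q$. Then for all large $M$ it is homotopic to $V_q+\Pi_{\xi_0}[0]$ through regular local perturbations.
\end{lemma}
\begin{proof}
We create the layer far away and then slide it into place.

(A) \emph{For large $M$, $V_q+\Pi_\xi[0]$ is regular for all $\xi\ge\xi_0$.} The layer does not mix channels. So the open components of a trapped mode vanish for $x\ge L$. In a closed channel $\beta_{+,n}=0$, and \eqref{F:jump} gives
$$u_{-,n}-\beta_{-,n}=r_n\beta_{-,n},\qquad r_n=\frac{\kappa_n}{d_n}+\frac{\kappa_n}{p_n}-1 .$$
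Here $|r_n|\le Cn^3$, and $r_n\to0$ for fixed $n$. Hence $\rho_n=r_ne^{-2\kappa_n(\xi-L)}$ tends to zero uniformly in $n$ and $\xi$. The effect of the layer is to replace $\kappa_n$ in \eqref{F:form} by $\kappa_n(1-\rho_n)/(1+\rho_n)$. This change is small in norm, so the node stays regular. Fix such an $M$, with $h<1$.

(B) \emph{Creation.} Consider $\tau\Pi_0[0]$, $0\le\tau\le1$, in the full strip. Its jump conditions are \eqref{F:jump}, with $2/h$ replaced by $2\tau/h$. A closed channel $n$ has a decaying solution $\psi_n$ only when $\tau=\tau_n:=1+hd_n/2$, and $\psi_n$ is then unique up to a factor. The numbers $\tau_n$ are distinct, different from $0$ and $1$, and tend to infinity.

For each $\tau_n<1$ choose a bump function $\theta_n$ with $\theta_n(\tau_n)=1$, these functions having disjoint supports in $(0,1)$. Choose also a non-zero bump function $\chi\ge0$ supported in $(1,2)$. Let $\phi=\phi_{q,\tau,\xi}$ be the open part of $\phi_q$ on $L<x<\xi$, continued to the right as a solution for $\tau\Pi_\xi[0]$. Put
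$$W=\chi(x-\xi)\sum_n\theta_n(\tau)\,\psi_n(x-\xi,y)\,\phi(x,y).$$
We claim that for large $\xi$ the perturbation $V_q+\tau\Pi_\xi[0]+\xi^{-1}W$ is regular for all $q$ and $\tau$. Since $W=0$ at $\tau=0,1$, this will finish the proof.

Suppose that there are trapped modes $u$ along a sequence $\xi\to\infty$. Normalise the sum of their $L^2$ norms on $\Sigma_{L+1}$ and on $|x-\xi|<3$ to be $1$. For $L<x<\xi$ we have
$$u_n=a_ne^{-\kappa_n(x-L)}+b_ne^{\kappa_n(x-\xi)},\qquad|a_n|+|b_n|\le C\sqrt n .$$
As before, G\aa rding's inequality gives a subsequence along which $q$ and $\tau$ converge, and $u$ and $u(\cdot+\xi)$ converge in $L^2$ on the two regions. Call the limits $u'$ and $u''$. We may also assume that $\phi(\cdot+\xi)$ converges to a non-zero solution $\phi^*$.

The function $u''$ solves the separated equation, and its closed components decay at both ends. Its open components vanish on the right, hence everywhere. So $a_n,b_n\to0$ for $n\le k$. Then $u'$ is a trapped mode of $V_q$, and $u'=0$. Hence $u''\ne0$. This forces $\tau\to\tau_n$ and $u''=c\psi_n$, for some $n$ and some $c\ne0$.

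The total Wronskian of $u$ and $\phi_q$ at $x=L+1$ is zero. Its closed part involves only the terms $b_ne^{\kappa_n(x-\xi)}$, so it is exponentially small in $\xi$. By Green's formula on $x>L+1$, its open part is $\pm\xi^{-1}\int Wu\phi$. Therefore $\int Wu\phi\to0$. But the limit is $c\int\chi\psi_n^2(\phi^*)^2$. This is not zero, since both functions are non-zero and analytic for $1<x<2$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:pot}}
\emph{Injectivity.} Let $D$ be a closed ball of dimension at least $1$. Let $V_q$, $q\in\partial D$, be a family in $\cX^{\rm pot}$ which is null-homotopic in $\cX$. We show that it is null-homotopic in $\cX^{\rm pot}$; for $\dim D=1$ this gives connectedness. Extend the family to $D$ by potentials, which need not be regular.

(A) Choose $x'<x_0$ beyond the supports, with $(x_0-x')\sqrt\lambda<\pi$. Add the term $\eta(y-1)_+\delta_{x'}$ to every $V_q$. For small $\eta>0$ this is a regular homotopy on $\partial D$. Now \emph{no non-zero bounded solution $u$ vanishes on $x=x_0$.}

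Indeed, the closed components of such a solution vanish for $x\ge x'$. By separation of variables on each side of $x'$, the functions $u(x',\cdot)$ and $\partial_xu(x'\pm0,\cdot)$ are analytic. So the jump $\eta(y-1)_+u(x',y)$ is analytic, which forces $u(x',\cdot)=0$. The open components now vanish at $x'$ and at $x_0$, hence between them. Unique continuation gives $u=0$.

(B) Take $L$ large, and let $\Gamma\colon E_L\to L^2(0,\pi)$ be the trace at $x_0$. A function in $\ker\Gamma$ does not feel $\Gamma^*J\Gamma$. So by (A), $\Gamma$ is injective on the bounded solutions of $V_q+\Gamma^*J\Gamma$, for every $J$. In particular $A+\zeta\Gamma^*\Gamma-iB^*B$ is invertible at $\zeta=-i$, hence at some real $\zeta$. Thus Theorem~\ref{T:node} applies for each $q\in D$. It says that $\Theta_L$ is a weak equivalence from the set of $J$ with $V_q+\Gamma^*J\Gamma$ regular to $\cP_k$.

By hypothesis, $\Theta_L(V_q)$ extends from $\partial D$ to a map $f\colon D\to\cP_k$. Consider the triples $(q,J,\gamma)$, where $V_q+\Gamma^*J\Gamma$ is regular and $\gamma$ is a path from its image under $\Theta_L$ to $f(q)$. Since regularity is open, their projection to $D$ is a Serre microfibration. Its fibres are weakly contractible. By (T4), the section over $\partial D$ with $J=0$ and constant $\gamma$ extends to $D$. We obtain a continuous $J_q$, zero on $\partial D$, such that $V_q+\Gamma^*J_q\Gamma$ is regular on all of $D$.

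(C) Since $\Gamma$ is compact, we may compress $J_q$ to the first $N$ channels. Using the square roots of its positive and negative parts, write
$$J_q=\sum_{a=1}^{2N}\eps_a\scal{g_{a,q}}{\cdot}\,g_{a,q},$$
with $g_{a,q}$ continuous in $q$ and zero on $\partial D$. Move these terms to distinct lines $\xi_1<\dots<\xi_{2N}$ near $x_0$. This preserves regularity.

Now replace the terms by layers $\Pi_{\xi_a}[g_{a,q}]$, one at a time from left to right, taking $M$ large at each step. By Lemma~\ref{L:layer}, the family stays regular on $D$. In particular its bundle of bounded solutions is trivial. On $\partial D$, each step adds $\Pi_{\xi_a}[0]$ to the right of all non-zero terms. By Lemma~\ref{L:create}, this does not change the homotopy class among regular local perturbations. After the last step we have a regular local family on $D$, as required.

\smallskip
\emph{Surjectivity.} We use a multiple eigenvalue which is stable in the sense of \cite{CdV}. Put $n_a=3^a(k+1)$, $1\le a\le m$. The operator $-d^2/dx^2-\sum_a\alpha_a\delta_{a\ell}$ on the half-line has at most $m$ negative eigenvalues. As $\ell\to\infty$ they converge to $-\alpha_a^2/4$, locally uniformly in the $\alpha_a>0$. By a degree argument, for large $\ell$ we can make them equal to $\lambda-n_a^2$.

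The corresponding local perturbation has exactly $m$ trapped modes $\psi_a=f_a(x)\varphi_{n_a}$. Together with $k$ functions $\phi_l=u_l(x)\varphi_l$, they span its bounded solutions. The products $\psi_a\psi_b$, $a\le b$, and $\psi_a\phi_l$ are linearly independent. Indeed, their $y$-factors are trigonometric polynomials of pairwise distinct degrees $n_a+n_b$ and $n_a+l$.

Add a small variable potential. By Lemma~\ref{L:red}, the map from this potential to the reduced node on $\R^m$ is a submersion at $0$. So it has a continuous right inverse near the zero node. As $Y_m$ is a cone, any compact family in $Y_m$ can be scaled into the domain of this inverse. By Proposition~\ref{P:model}(i) and mollification, $\Theta_L$ maps $\pi_j(\cX_L^{\rm pot})$ onto $\pi_j(\cP_k)$ for large $m$ and $L$. Since $\Theta_L$ is a weak equivalence on $\cX_L$, the map $\pi_j(\cX^{\rm pot})\to\pi_j(\cX)$ is onto. \qed

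\end{document}
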